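# Sharp Rates of Empirical Optimal Transport for Dependent Data and Supports of Low Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the plug-in estimator of the unbalanced transport cost of order $p$ between the intensity measures of two spatio-temporal point processes observed up to time $t$. We assume only that variances of point counts grow at most like $t^{1+\beta}$. On every complete separable metric space, the estimator adapts to the less complex of the two measures. This answers a question of Struleva, Hundrieser, Schuhmacher and Munk. In $\mathbb R^d$ we determine the minimax rate when one support has covering exponent $\alpha$ and the other is arbitrary. With $n=t^{1-\beta}$, the rate is $n^{-1/\max\{2,\alpha/p,\alpha_*\}}$, in general up to logarithms. For integer $\alpha$ and $d=q\alpha+r$ with $0\le r<\alpha$,
$$\alpha_*=\alpha(1-2^{-q})+r\,2^{-q-1}.$$
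The same exponent gives the worst-case error of the empirical Wasserstein cost under i.i.d. sampling, where it also appears to be new. We further prove limit laws and confirm a conjectured lower bound under long-range dependence. The proofs linearize the cost along an optimal plan and use no empirical process theory.

## 1 Introduction

### 1.1 Balanced and unbalanced transport costs

Optimal transport compares two distributions through the least cost of rearranging one into the other (Villani, 2009). Point patterns usually have different total masses, so one allows mass to stay unmatched at a price.

Let $(\mathcal X,\mathsf d)$ be a complete separable metric space. Fix $p\ge1$ and $C>0$, and put $c=\mathsf d^p$. For finite measures $\mu,\nu$ with masses $m_\mu,m_\nu$, the *Kantorovich–Rubinstein distance* $\mathrm{KR}(\mu,\nu)$ (Heinemann et al., 2023) is the $p$-th root of
$$\mathsf T(\mu,\nu)=\min_{\pi}\Big\{\int c\,d\pi+C^p\Big(\frac{m_\mu+m_\nu}2-m_\pi\Big)\Big\}.\tag{1.1}$$
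The minimum runs over *sub-couplings*, that is, measures $\pi$ on $\mathcal X^2$ with marginals $\pi_1\le\mu$ and $\pi_2\le\nu$. If the masses agree and $C$ exceeds the diameter of the union of the supports, then $\mathsf T$ is the Wasserstein cost $W_p^p$. Our results therefore include the balanced problem.

### 1.2 Spatio-temporal point processes

We use the sampling model of Struleva, Hundrieser, Schuhmacher and Munk (2026), cited below as [SHSM]. Let $\Xi$ be a weakly time-stationary point process on $\mathcal X\times\mathbb R$ or $\mathcal X\times\mathbb Z$. Its spatial empirical measure $\hat\mu_t=t^{-1}\Xi(\cdot\times(0,t])$ has mean $\mu$, the spatial intensity measure. Dependence is restricted by one condition, with $\beta\in[0,1)$.

**(PVar$_\beta$)** There are $\kappa,t_0>0$ such that $\sum_i\operatorname{Var}\Xi(A_i\times(0,t])\le\kappa t^{1+\beta}$ for all $t\ge t_0$ and all finite Borel partitions $(A_i)$ of $\mathcal X$.

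Pairwise independent sampling satisfies this with $\beta=0$. Section 4 of [SHSM] verifies it for Poisson cluster, Hawkes and log-Gaussian Cox models. A second process $\mathrm H$ gives $\nu$ and $\hat\nu_t$. We call
$$n=t^{1-\beta}$$
the effective sample size. The size of a compact set $X$ is measured by its covering numbers.

**(Dim$_\alpha$)** There is $A\ge1$ such that $\mathcal N(\varepsilon,X)\le A\varepsilon^{-\alpha}$ for all $\varepsilon\in(0,1]$.

Write $r_s(n)$ for $n^{-1/2}$ if $s<2$, for $n^{-1/2}\log n$ if $s=2$, and for $n^{-1/s}$ if $s>2$. The main result of [SHSM] is $\mathbb E\,\mathrm{KR}(\hat\mu_t,\mu)\lesssim r_{\alpha/p}(n)^{1/p}$. By the triangle inequality, it bounds the error of $\mathrm{KR}(\hat\mu_t,\hat\nu_t)$ in terms of the larger of the two dimensions.

Three problems are left open there:

- whether the smaller dimension suffices (Remark 3.9(v));
- whether the rate is sharp for $\beta>0$ and $\alpha>2p$ (Remark 5.4);
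- whether distributional limits hold (Section 1.4).

A fourth problem arises already for independent samples. Smooth costs converge at rate $n^{-2/\alpha}$ when one measure lives on a smooth $\alpha$-dimensional manifold with $\alpha>4$. Under (Dim$_\alpha$) alone, the known bounds are $n^{-1/\alpha}$ and the ambient rate $n^{-2/d}$.

### 1.3 Main results

For $0<\alpha\le d$, put $e(\theta,\tau)=(\min\{\theta,\tau-\theta\})_+$ and define
$$\alpha_*=\max_{\theta\in[0,1/2]^d}\ \min_{\tau\in[0,1]}\Big\{\alpha(1-\tau)+\sum_{l=1}^de(\theta_l,\tau)\Big\},\qquad \gamma=\max\{\alpha/p,\alpha_*\}.\tag{1.2}$$
For integer $\alpha$, this is the closed form in the abstract (Lemma 3.3). We have $\alpha_*=d/2$ if $\alpha=d$. If $\alpha<d$, then $\alpha/2<\alpha_*<\min\{\alpha,d/2\}$.

For compact $X\subset\mathbb R^d$, let $\mathfrak P(X)$ be the class of pairs $(\Xi,\mathrm H)$ on $\mathbb R^d\times\mathbb R$ that satisfy (PVar$_\beta$) with $\kappa=t_0=1$, have $m_\mu,m_\nu\le1$, and have $\operatorname{supp}\mu\subset X$. Let $\mathfrak P_\alpha$ be the union of these classes over all $X$ in the unit ball that satisfy (Dim$_\alpha$) with a given $A$.

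**Theorem 1.1.** *For $p\ge1$, $\beta\in[0,1)$, $0<\alpha\le d$ and $n=t^{1-\beta}\ge2$,*
$$n^{-\frac1{2\vee\gamma}}\lesssim\inf_{\hat T}\sup_{\mathfrak P_\alpha}\mathbb E|\hat T-\mathsf T(\mu,\nu)|\le\sup_{\mathfrak P_\alpha}\mathbb E|\mathsf T(\hat\mu_t,\hat\nu_t)-\mathsf T(\mu,\nu)|\lesssim n^{-\frac1{2\vee\gamma}}(\log n)^{2+d/2}.$$
*The infimum is over all estimators based on the observations in $(0,t]$. The logarithm can be dropped in each of the following cases:*

- *$\gamma<2$;*
- *$\gamma>2$, $\alpha$ is an integer, and $p\ge2$ or $\alpha/p\neq\alpha_*$.*

*The same two bounds hold for the worst-case error of the plug-in estimator based on i.i.d. samples of size $n$.*

For example, take $p=2$, $\alpha=5$ and $d=10$. The exact rate is $n^{-4/15}$. The earlier bounds give $n^{-1/5}$, while smooth manifolds enjoy $n^{-2/5}$. As $d\to\infty$ with $\alpha$ fixed, $\alpha_*$ tends to $\alpha$ exponentially fast.

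We also prove the following results, all under (PVar$_\beta$).

- **Lower complexity adaptation (Theorem 4.1).** On any $\mathcal X$, the rate of [SHSM] holds for $\mathrm{KR}(\hat\mu_t,\hat\nu_t)$ when only one support satisfies (Dim$_\alpha$).
- **The rate for every support (Theorem 4.3).** For $p\ge2$ and every compact $X\subset\mathbb R^d$, one geometric quantity determines the minimax risk over $\mathfrak P(X)$ up to logarithms.
- **Limit laws (Theorem 4.5).** In the parametric regime, convergence in law of linear statistics implies convergence in law of the empirical cost.
- **The conjectured lower bound (Theorem 5.4).** A single stationary process attains $\mathbb E\,\mathrm{KR}(\hat\mu_t,\mu)\asymp t^{-(1-\beta)/d}$ for $d>2p$.

### 1.4 Discussion

The usual approach bounds the error by the supremum of an empirical process over all dual potentials. Chaining then requires tail bounds that (PVar$_\beta$) does not supply. We instead lift both samples to the support of one optimal plan and match them there. Only variances of cell counts enter, and the rate becomes a deterministic covering problem for the plan.

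The results have some limits. We do not determine the logarithmic factors in the remaining cases of Theorem 1.1. The least favourable sets depend on $n$. Our minimax lower bound uses dependent processes, so within the i.i.d. model we prove sharpness only for the plug-in estimator. Finally, restricting both supports does not restore the rate $n^{-2/\alpha}$ (Remark 5.5), but we do not find the exact exponent in that setting.

### 1.5 Related work on statistical optimal transport

For i.i.d. data, Chizat et al. (2020) and Manole and Niles-Weed (2024) obtained the rate $n^{-(p\wedge2)/d}$. Hundrieser, Staudt and Munk (2024) discovered lower complexity adaptation. They proved the rate $r_\alpha(n)$ for Lipschitz costs, and $r_{\alpha/2}(n)$ for semiconcave costs on smooth manifolds. Deb and Mukherjee (2024) treat mixing sequences. Limit laws of the form in Theorem 4.5 are due to Hundrieser, Klatt, Munk and Staudt (2024) in the i.i.d. case. Minimax lower bounds for i.i.d. data go back to Niles-Weed and Rigollet (2022).

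Multiscale matching is a standard tool (Dereich et al., 2013; Fournier and Guillin, 2015; Weed and Bach, 2019). Bobkov and Ledoux (2021) observed that pairwise independence suffices for classical matching bounds.

The argument closest to our Section 2 is that of Kato and Wang (2026). They draw i.i.d. samples from an optimal coupling and match the sampled pairs, obtaining bounds in the ambient dimension. Staudt and Hundrieser (2025) also decompose the problem along an optimal plan. The dimension of optimal plans is studied by McCann et al. (2012) and used for regularized transport by Carlier et al. (2023) and Eckstein and Nutz (2024).

Section 3 extends the exponent $d/2$ of Bronshtein (1976) for convex functions to sets of lower dimension. It uses the log-Laplace transform in the manner of Klartag (2006) and Bubeck and Eldan (2019). Its ellipsoids play the role of the Macbeath regions of Arya et al. (2017).

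### 1.6 Outline

Section 2 gives the linearization bound and Section 3 the convex geometry. Section 4 contains the upper bounds and limit laws, including the proof of the main upper bound. Section 5 contains the lower bounds. The remaining proofs are in Appendices A–D.

### 1.7 Notation

We write $\mu f=\int f\,d\mu$. The number $\mathcal N(\varepsilon,X)$ is the least number of closed $\varepsilon$-balls covering $X$. Implicit constants may depend on $p,C,d,\alpha,A,\beta,\kappa$ and an upper bound for $m_\mu$. They do not depend on $t$, on $\nu$, or otherwise on $X$. In Section 3 and Appendix B they depend only on $d$. Partitions $\mathcal P_1,\dots,\mathcal P_K$ are *nested* if each refines the preceding one.

## 2 Linearization along an optimal plan

### 2.1 Duality

Let $\mathcal F$ be the set of pairs $(\varphi,\psi)$ of $pC^{p-1}$-Lipschitz functions $\mathcal X\to[-C^p/2,C^p/2]$ with $\varphi(x)+\psi(y)\le c(x,y)$.

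**Proposition 2.1.** *We have $\mathsf T(\mu,\nu)=\max_{\mathcal F}(\mu\varphi+\nu\psi)$. Let $\mathcal S$ be the set of maximizers, and let $\pi$ be an optimal plan. Every $(f,g)\in\mathcal S$ satisfies*

- *$f(x)+g(y)=c(x,y)$ on $\operatorname{supp}\pi$;*
- *$f=C^p/2$ on $\operatorname{supp}(\mu-\pi_1)$;*
- *$g=C^p/2$ on $\operatorname{supp}(\nu-\pi_2)$.*

Fix an optimal plan $\pi$ and put $\Gamma=\operatorname{supp}\pi$. By the proposition, $\mathsf d(x,y)\le C$ on $\Gamma$.

### 2.2 The linearization bound

The *cross-difference* of $z=(x,y)$ and $z'=(x',y')$ in $\Gamma$ is
$$\Delta(z,z')=c(x,y')+c(x',y)-c(x,y)-c(x',y').$$

**Definition 2.2.** A *chain with bounds $(\delta_k,N_k)_{k\le K}$* is a sequence of nested Borel partitions $\mathcal P_1,\dots,\mathcal P_K$ of $\Gamma$ such that $|\mathcal P_k|\le N_k$ and $\Delta\le\delta_k$ within each cell of $\mathcal P_k$. We put $\delta_0=2C^p$.

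A random finite measure $M$ is a *$\sigma$-approximation* of $\mu$ if $\mathbb EM=\mu$ and $\sum_i\operatorname{Var}M(A_i)\le\sigma^2$ for all finite Borel partitions $(A_i)$.

Under (PVar$_\beta$), the measure $\hat\mu_t$ is a $\sigma$-approximation of $\mu$ with $\sigma^2=\kappa/n$.

**Theorem 2.3.** *Let $M,M'$ be $\sigma$-approximations of $\mu,\nu$ with an arbitrary joint law. Suppose that $\Gamma$ has a chain with bounds $(\delta_k,N_k)_{k\le K}$. Then*
$$\mathbb E|\mathsf T(M,M')-\mathsf T(\mu,\nu)|\le m_\mu\delta_K+4\sigma C^p+2\sigma\sum_{k=1}^K\delta_{k-1}N_k^{1/2}.\tag{2.1}$$
*Moreover, for each $B\in(0,C^p]$ there is a random variable $W_B\ge0$ with*
$$\mathbb EW_B\le m_\mu\delta_K+2\sigma B+2\sigma\sum_{k=1}^K(\delta_{k-1}\wedge2B)N_k^{1/2}\tag{2.2}$$
*such that, almost surely,*
$$M(\varphi-f)+M'(\psi-g)\le W_B\tag{2.3}$$
*for all $(f,g)\in\mathcal S$ and $(\varphi,\psi)\in\mathcal F$ with $|\varphi-f|\le B$ on $\operatorname{supp}\mu$ and $|\psi-g|\le B$ on $\operatorname{supp}\nu$.*

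## 3 Convex functions on sets of low dimension

For smooth costs, cross-differences are controlled by subgradients of a convex function. The following quantity measures how complex such a function can be on a given set.

**Definition 3.1.** The *convex packing number* $\mathsf P(\delta,X)$ of a compact set $X\subset\mathbb R^d$ is the largest $N$ for which there are $x_1,\dots,x_N\in X$ and affine functions $\ell_1,\dots,\ell_N$ with $|\nabla\ell_i|\le1$ and
$$\ell_i(x_i)\ge\ell_j(x_i)+\delta\qquad\text{for all }i\ne j.$$

Such points are $\delta$-separated, so $\mathsf P(\delta,X)$ is finite. It is translation invariant, and $\mathsf P(\lambda\delta,\lambda X)=\mathsf P(\delta,X)$ for $\lambda>0$.

**Proposition 3.2 (Partitions).** *There is $b=b(d)\in(0,1/2]$ with the following property. Let $X$ be compact and let $u:\mathbb R^d\to\mathbb R$ be convex and 1-Lipschitz. Let $\delta_1\ge\dots\ge\delta_K>0$, and let $w_k>0$ satisfy $\sum_kw_k\le1$. Then $X$ has nested Borel partitions $\mathcal P_1,\dots,\mathcal P_K$ with*
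$$|\mathcal P_k|\le\mathsf P(bw_k^2\delta_k,X)\qquad\text{and}\qquad\langle\zeta-\zeta',x-x'\rangle\lesssim\delta_k$$
*whenever $x,x'$ share a cell of $\mathcal P_k$, $\zeta\in\partial u(x)$ and $\zeta'\in\partial u(x')$.*

**Lemma 3.3 (The exponent).** *For $0<\alpha\le d$,*
$$\frac{\alpha d}{\alpha+d}\le\alpha_*\le\alpha(1-2^{-d/\alpha}).$$
*If $\alpha$ is an integer and $d=q\alpha+r$ with $0\le r<\alpha$, then $\alpha_*=\alpha(1-2^{-q})+r2^{-q-1}$. In that case, for each $\theta\in\mathbb R^d$, the expression in braces in (1.2) is at most $\alpha_*$ at some $\tau\in\{1,2^{-1},\dots,2^{-q}\}$.*

**Proposition 3.4 (Counting).** *For $\delta\in(0,1/2]$ there is a finite set $R=R(\delta,\alpha,d)\subset(0,1]$ such that every compact $X\subset\mathbb R^d$ satisfies*
$$\mathsf P(\delta,X)\lesssim\delta^{-\alpha_*}\sum_{\rho\in R}\rho^\alpha\mathcal N(\rho,X).$$
*Here $|R|\lesssim\log(1/\delta)$, and $|R|\le d+1$ if $\alpha$ is an integer.*

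**Proposition 3.5 (Extremal sets).** *For every $L\in\mathbb N$, the unit ball contains finite sets $Y_L$ and $Y_L'$ that satisfy (Dim$_\alpha$) with $A=1$ and have the following properties.*

1. *$\mathsf P(2^{-L}/(8d),Y_L)\gtrsim2^{\alpha_*L}$.*
2. *$Y_L'$ consists of $2^{\lfloor\alpha L\rfloor}$ points at mutual distance $\gtrsim2^{-L}$.*

The simplest example has $\alpha=1$ and $d=2$. Take a grid with spacing $\delta^{1/2}$ on $[0,1]$ in the first coordinate and spacing $\delta^{3/4}$ on $[0,\delta^{1/2}]$ in the second. Its covering numbers are $O(1/\varepsilon)$. The tangent planes of $x_1^2+\delta^{-1/2}x_2^2$ separate all of its roughly $\delta^{-3/4}$ points with margin of order $\delta$. A smooth curve admits only of order $\delta^{-1/2}$ such points.

## 4 Upper bounds for the empirical transport cost

In this section, $\Xi$ and $\mathrm H$ satisfy (PVar$_\beta$) and may depend on each other. We assume $t\ge t_0$ and $n\ge2$, and write
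$$\mathcal E_t=\mathbb E|\mathsf T(\hat\mu_t,\hat\nu_t)-\mathsf T(\mu,\nu)|.$$

### 4.1 Lower complexity adaptation on metric spaces

**Theorem 4.1.** *Let $\operatorname{supp}\mu$ lie in a compact set $X\subset\mathcal X$ satisfying (Dim$_\alpha$), and let $\nu$ be arbitrary. Then*
$$\mathcal E_t\lesssim r_\alpha(n)\qquad\text{and}\qquad\mathbb E|\mathrm{KR}(\hat\mu_t,\hat\nu_t)-\mathrm{KR}(\mu,\nu)|\lesssim r_{\alpha/p}(n)^{1/p}.$$

### 4.2 Sharp rates in Euclidean space

**Theorem 4.2.** *Let $\operatorname{supp}\mu$ lie in a compact subset $X$ of the unit ball of $\mathbb R^d$ satisfying (Dim$_\alpha$), and let $\nu$ be arbitrary. Then $\mathcal E_t\lesssim n^{-1/(2\vee\gamma)}(\log n)^{2+d/2}$. The logarithm can be dropped in the cases listed in Theorem 1.1.*

For a fixed set $X$, define
$$\varrho_n(X)=\sup_{0<\delta\le1}\delta\min\big\{1,(\mathsf P(\delta,X)/n)^{1/2}\big\}.$$

**Theorem 4.3.** *Let $p\ge2$, and let $X$ be any nonempty compact subset of the unit ball of $\mathbb R^d$. Then*
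$$\varrho_n(X)\lesssim\inf_{\hat T}\sup_{\mathfrak P(X)}\mathbb E|\hat T-\mathsf T(\mu,\nu)|\le\sup_{\mathfrak P(X)}\mathcal E_t\lesssim\varrho_n(X)(\log n)^3.$$
*If $\operatorname{supp}\mu\subset X$ and $\mathsf P(\delta,X)\le A\delta^{-s}$ on $(0,1]$ for some $s\ne2$, then $\mathcal E_t\lesssim_s r_s(n)$.*

**Example 4.4 (Manifolds).** Let $X=\phi(V)$, where $V\subset\mathbb R^m$ is compact and convex and $\phi$ has a Lipschitz derivative. Take $x_i=\phi(v_i)$ and $\ell_i$ as in Definition 3.1. For $\Lambda$ large enough in terms of $\phi$, the functions $\ell_i\circ\phi+\Lambda|\cdot|^2/2$ are convex on $V$ and have uniformly bounded gradients.

Their tangent planes at the points $v_i$ have margin $\delta$. Hence $\mathsf P(\delta,X)\le\mathsf P(\delta/\Lambda',V)$ for a constant $\Lambda'$. Proposition 3.4 with $\alpha=d=m$ bounds this by a constant times $\delta^{-m/2}$.

Since $\mathsf P$ is subadditive over finite unions, the bound covers compact $C^2$ manifolds. For $p\ge2$ and $m\ne4$, the i.i.d. rate $r_{m/2}(n)$ therefore persists under (PVar$_\beta$).

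### 4.3 Distributional limits

Consider the following condition on the optimal plan.

**(Sum)** There are $\delta_k\downarrow0$ and $N_k\ge1$ with $\sum_k\delta_{k-1}N_k^{1/2}<\infty$ such that, for every $K$, the set $\Gamma$ has a chain with bounds $(\delta_k,N_k)_{k\le K}$.

The proofs of Theorems 4.1 and 4.2 verify (Sum) in three cases: $\alpha<2$ on any metric space, $\gamma<2$ in $\mathbb R^d$, and $\mu=\nu$ with $\alpha<2p$. Put $L_t(f,g)=(\hat\mu_t-\mu)f+(\hat\nu_t-\nu)g$.

**Theorem 4.5.** *Let $\mu,\nu$ have compact supports, and assume (Sum). Suppose that the finite-dimensional distributions of $(n^{1/2}L_t(s))_{s\in\mathcal S}$ converge to those of a process $G$. Then*
$$n^{1/2}\big(\mathsf T(\hat\mu_t,\hat\nu_t)-\mathsf T(\mu,\nu)\big)\xrightarrow{\ w\ }\sup_{s\in\mathcal S_0}G(s),$$
*where $\mathcal S_0$ is any countable subset of $\mathcal S$ that is dense for the uniform norm on the supports.*

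No further mixing or moment condition is needed, and $G$ need not be Gaussian. If the potentials are unique on the supports, the limit is that of a single linear statistic.

### 4.4 Proof of Theorem 4.2

We first reduce cross-differences to subgradients.

**Lemma 4.6.** *Let $\Gamma'\subset\Gamma$ have all its first coordinates in a convex set $Q$ of diameter at most $r$. Suppose that, for each $(x,y)\in\Gamma'$, the gradient of $c(\cdot,y)$ on $Q$ is $\Lambda$-Lipschitz and bounded by $\Lambda r$. Then there are a convex $2\Lambda r$-Lipschitz function $u$ on $\mathbb R^d$ and vectors $\zeta(z)\in\partial u(x)$, for $z=(x,y)\in\Gamma'$, such that*
$$\Delta(z,z')\le\langle\zeta(z)-\zeta(z'),x-x'\rangle.$$

*Proof.* Translate so that $0\in Q$, and fix $(f,g)\in\mathcal S$. Put $h(x)=\Lambda|x|^2/2-f(x)$ and $\zeta(z)=\Lambda x-\nabla_xc(x,y)$. For $z,z'\in\Gamma'$, Proposition 2.1 and Taylor's formula give
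$$0\le c(x,y')-f(x)-g(y')=c(x,y')-c(x',y')+f(x')-f(x)\le h(x)-h(x')-\langle\zeta(z'),x-x'\rangle.$$
Thus $u(v)=\sup_{z'\in\Gamma'}\{h(x')+\langle\zeta(z'),v-x'\rangle\}$ agrees with $h$ on the first coordinates of $\Gamma'$, and $\zeta(z)\in\partial u(x)$. Adding the display to its version with $z,z'$ exchanged gives the bound on $\Delta$. ∎

*Proof of Theorem 4.2.* Let $w_1,\dots,w_K>0$ have sum at most one. We construct a chain with
$$\delta_k\asymp2^{-k},\qquad N_k\lesssim\lambda_kw_k^{-2\alpha_*}2^{k\gamma}.\tag{4.1}$$
Here $\lambda_k=1$ if $\alpha$ is an integer and either $p\ge2$ or $\alpha/p\ne\alpha_*$. Otherwise, $\lambda_k=k(k+\log(1/w_k))$.

*Step 1: $p\ge2$.* Lemma 4.6 applies to all of $\Gamma$, with $Q$ the unit ball and $\Lambda=\Lambda(p,C)$. Apply Proposition 3.2 to a constant multiple of $u$, and partition $\Gamma$ by its first coordinate. This gives a chain with
$$\delta_k\asymp2^{-k},\qquad N_k=\mathsf P(bw_k^22^{-k},X).\tag{4.2}$$
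Since $\alpha_*\ge\alpha/2$, we have $\gamma=\alpha_*$. Proposition 3.4 now yields (4.1).

*Step 2: $1\le p<2$.* We separate pairs by their transport distance. Let $r_j=C2^{-j}$ for $j\ge0$, and let $\mathcal Q_j$ be nested grids of half-open cubes of diameter $r_j/4$. For $Q\in\mathcal Q_j$, put
$$\Gamma_{j,Q}=\{(x,y)\in\Gamma:\ x\in Q,\ r_{j+1}<|x-y|\le r_j\}.$$
For such $y$ and all $v\in Q$, we have $r_j/4\le|v-y|\le2r_j$. Hence Lemma 4.6 applies with $r=r_j$ and $\Lambda\asymp r_j^{p-2}$. The resulting function $u$ has Lipschitz constant $\lesssim r_j^{p-1}$.

Normalize $u$, and apply Proposition 3.2 on $X\cap\bar Q$ at the scales $2^{-k}r_j^{1-p}$. We obtain nested partitions of $\Gamma_{j,Q}$ whose cells at level $k$ satisfy $\Delta\lesssim2^{-k}$. Their number is at most
$$\mathsf P\big(bw_k^22^{-k}r_j^{-p},\,r_j^{-1}(X\cap\bar Q)\big).\tag{4.3}$$

Let $j(k)$ be the least $j$ with $r_j^p\le2^{-k}$. The partition $\mathcal P_k$ has two kinds of cells.

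- For $j<j(k)$, it contains the level-$k$ cells of each $\Gamma_{j,Q}$.
- The remaining pairs have $|x-y|\le r_{j(k)}$. They are grouped by the cube of $\mathcal Q_{j(k)}$ that contains $x$.

There are $\lesssim2^{k\alpha/p}$ cells of the second kind, and $\Delta\le2(2r_{j(k)})^p\lesssim2^{-k}$ on each of them. The partitions $\mathcal P_k$ are nested because the grids are nested.

For $\rho\le1$, a ball of radius $\rho r_j$ meets boundedly many closed cubes of $\mathcal Q_j$. Therefore
$$\sum_{Q\in\mathcal Q_j}\mathcal N\big(\rho,r_j^{-1}(X\cap\bar Q)\big)\lesssim(\rho r_j)^{-\alpha}.$$
By Proposition 3.4, the sum of (4.3) over $Q$ is
$$\lesssim|R|\,w_k^{-2\alpha_*}2^{k\alpha_*}r_j^{p\alpha_*-\alpha}.$$
Here $|R|\lesssim k+\log(1/w_k)$, and $|R|\lesssim1$ for integer $\alpha$.

The sum of $2^{k\alpha_*}r_j^{p\alpha_*-\alpha}$ over $j<j(k)$ is geometric. It is $\lesssim2^{k\gamma}$, with an extra factor $k$ only if $p\alpha_*=\alpha$. This proves (4.1).

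*Step 3: choice of the weights.* By (2.1) and (4.1),
$$\mathcal E_t\lesssim2^{-K}+n^{-1/2}+n^{-1/2}\sum_{k=1}^K\lambda_k^{1/2}w_k^{-\alpha_*}2^{k(\gamma/2-1)}.$$
If $\gamma<2$, take $w_k=1/(2k^2)$. The series converges, so (Sum) holds. Letting $K\to\infty$ gives $\mathcal E_t\lesssim n^{-1/2}$.

If $\gamma\ge2$, take $K=\lceil\gamma^{-1}\log_2n\rceil$. The weights $w_k=1/K$ give $\mathcal E_t\lesssim n^{-1/\gamma}K^{\alpha_*+2}$, and $\alpha_*\le d/2$.

If $\gamma>2$ and $\lambda_k=1$, take instead $w_k=1/(2(K-k+1)^2)$. The sum is then $\lesssim2^{K(\gamma/2-1)}$, which gives $\mathcal E_t\lesssim n^{-1/\gamma}$. ∎

## 5 Lower bounds

### 5.1 Plug-in and minimax lower bounds

**Definition 5.1.** A *configuration of size $N$ and margin $\delta\in(0,C^p/4]$* consists of points $x_i,y_i$ and numbers $f_i,g_i\le C^p/4$, for $1\le i\le N$, such that
$$f_i+g_i=c(x_i,y_i),\qquad f_j+g_i+\delta\le c(x_j,y_i)\quad(j\ne i).$$

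These inequalities force the $x_i$ to be distinct, and likewise the $y_i$.

**Lemma 5.2.** *For $p>1$ there is $\eta=\eta(p,C)>0$ with the following property. For every nonempty compact $X$ in the unit ball and every $\delta\le1$, there is a configuration of size $\mathsf P(\delta,X)$ and margin $\eta\delta$ with all $x_i\in X$.*

**Theorem 5.3.** *Consider a configuration of size $N$ and margin $\delta$ in $\mathbb R^d$, and put $\vartheta=\min\{1,(N/n)^{1/2}\}$.*

1. *Let $N\ge2$, and let $\mu,\nu$ be uniform on the $x_i$ and on the $y_i$. For independent i.i.d. samples of size $n\in\mathbb N$,*
$$\mathbb E\,\mathsf T(\hat\mu_n,\hat\nu_n)-\mathsf T(\mu,\nu)\gtrsim\delta\vartheta.$$
*The same bound holds for $W_p^p$.*
2. *For $n=t^{1-\beta}\ge1$ and $X\supset\{x_1,\dots,x_N\}$,*
$$\inf_{\hat T}\sup_{\mathfrak P(X)}\mathbb E|\hat T-\mathsf T(\mu,\nu)|\ge\delta\vartheta/12.$$

*Proof of Theorem 1.1.* The upper bounds are Theorem 4.2, which covers i.i.d. sampling with $\beta=0$. For the lower bounds, apply Theorem 5.3 to three configurations. In each, take $L$ large enough that $N\ge2$.

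- On $Y_L'$, take $x_i=y_i$ and $f_i=g_i=0$. The margin can be chosen of order $2^{-Lp}$. A fixed $L$ gives the bound $n^{-1/2}$.
- The same construction with $2^{\alpha L}\asymp n$ gives $n^{-p/\alpha}$.
- For $p>1$, apply Lemma 5.2 to $Y_L$ with $2^{\alpha_*L}\asymp n$. This gives $n^{-1/\alpha_*}$.

For $p=1$, the third configuration is not needed because $\alpha_*<\alpha$. ∎

### 5.2 A stationary process with the conjectured rate

**Theorem 5.4.** *For $d\ge1$ and $\beta\in(0,1)$, there is a strictly stationary sequence $(X_i)_{i\in\mathbb Z}$ with uniform marginal $\mu$ on $[0,1]^d$ such that $\Xi=\sum_i\delta_{(X_i,i)}$ satisfies (PVar$_\beta$) and*
$$\mathbb E\,\mathrm{KR}(\hat\mu_t,\mu)\gtrsim t^{-(1-\beta)/d}\qquad\text{for all }t\in\mathbb N.$$

For $d>2p$ this matches the upper bound of [SHSM], as conjectured in their Remark 5.4.

**Remark 5.5 (Two small supports).** Let $p=2$, $\alpha\in\mathbb N$ and $d=2\alpha$. For $v,w\in h\mathbb Z^\alpha\cap[0,1]^\alpha$, pair $x=(v,hw)$ with $y=(hv,w)$. Both point sets satisfy (Dim$_\alpha$) uniformly in $h\le1$.

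We have $y=\nabla u(x)$ for $u(x^{(1)},x^{(2)})=(h|x^{(1)}|^2+h^{-1}|x^{(2)}|^2)/2$. Put $f(x)=|x|^2-2u(x)$ and $g(y)=c(x,y)-f(x)$. For $x'\ne x$,
$$c(x',y)-f(x')-g(y)=h|v-v'|^2+h|w-w'|^2\ge h^3.$$
After a fixed dilation, this is a configuration of size $\asymp h^{-2\alpha}$ and margin $\asymp h^3$. By Theorem 5.3, the error can be as large as $n^{-3/(2\alpha)}$ even when both supports have covering exponent $\alpha$.

## Appendix A. Proofs for Section 2

*Proof of Proposition 2.1.* For a sub-coupling $\pi$ and bounded $\varphi,\psi$, the objective in (1.1) minus $\mu\varphi+\nu\psi$ equals
$$\int\big(c(x,y)-\varphi(x)-\psi(y)\big)d\pi+\int\Big(\frac{C^p}2-\varphi\Big)d(\mu-\pi_1)+\int\Big(\frac{C^p}2-\psi\Big)d(\nu-\pi_2).\tag{A.1}$$
This gives weak duality. Once strong duality is known, it also gives the three identities, by continuity.

Optimal plans exist by [SHSM, Proposition 2.1]. By [SHSM, Proposition 2.2], $\mathsf T(\mu,\nu)$ is a balanced transport cost on $\mathcal X\cup\{\partial\}$. The ground cost is $c\wedge C^p$ on $\mathcal X^2$, equals $C^p/2$ between $\mathcal X$ and $\partial$, and vanishes at $(\partial,\partial)$. Both measures are completed at $\partial$ to a common mass, which we take to be $m_\mu+m_\nu+1$.

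For bounded continuous costs, Kantorovich duality is attained by a pair of mutually conjugate potentials (Villani, 2009, Theorem 5.10). Every coupling charges $(\partial,\partial)$, so the potentials sum to zero there. We normalize both to vanish at $\partial$.

Feasibility against $\partial$ bounds both potentials above by $C^p/2$. Conjugacy then bounds them below by $-C^p/2$ and passes on the Lipschitz constant $pC^{p-1}$ of $c\wedge C^p$. Their restrictions to $\mathcal X$ form a maximizer in $\mathcal F$. ∎

**Lemma A.1.** *Let $M$ be a $\sigma$-approximation, and let $h_1,\dots,h_N\ge0$ be measurable with $\sum_ih_i\le1$. Then $\sum_i\operatorname{Var}(Mh_i)\le\sigma^2$. Moreover, $\operatorname{Var}(Mf)\le\sigma^2C^{2p}$ if $|f|\le C^p/2$.*

*Proof.* For $s\in[0,1)$, the sets $A_i(s)=\{\sum_{j<i}h_j\le s<\sum_{j\le i}h_j\}$ are disjoint, and $h_i=\int_0^11_{A_i(s)}\,ds$. By Jensen's inequality,
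$$\sum_i\operatorname{Var}(Mh_i)\le\int_0^1\sum_i\operatorname{Var}M(A_i(s))\,ds\le\sigma^2.$$
For the second claim, apply the first to the positive and negative parts of $2f/C^p$. ∎

*Proof of Theorem 2.3.* *Step 1: lifting the samples.* Disintegrate
$$\pi(dx,dy)=\mu(dx)P(x,dy)=\nu(dy)P'(y,dx),$$
using sub-probability kernels concentrated on the sections of $\Gamma$. Define the random measures
$$\rho(dx,dy)=M(dx)P(x,dy),\qquad\rho'(dx,dy)=M'(dy)P'(y,dx).$$
Both live on $\Gamma$ and have mean $\pi$. For a partition $\mathcal P$ of $\Gamma$, apply Lemma A.1 to the functions $x\mapsto P(x,\{y:(x,y)\in Q\})$ for $Q\in\mathcal P$, and likewise for $P'$. The Cauchy–Schwarz inequality then gives
$$\mathbb E\sum_{Q\in\mathcal P}|\rho(Q)-\rho'(Q)|\le2\sigma|\mathcal P|^{1/2}.\tag{A.2}$$

*Step 2: reduction to $\Gamma$.* Let $(f,g)$ and $(\varphi,\psi)$ be as in the theorem. For $z=(x,y)\in\Gamma$, put $a(z)=\varphi(x)-f(x)$ and $a'(z)=g(y)-\psi(y)$.

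For $\mu$-almost every $x$ with $P(x,\mathcal X)<1$, we have $x\in\operatorname{supp}(\mu-\pi_1)$ and hence $\varphi(x)\le C^p/2=f(x)$. The exceptional set does not depend on the potentials. It is almost surely $M$-null because $\mathbb EM=\mu$. The same argument applies to $M'$, so
$$M(\varphi-f)+M'(\psi-g)\le\rho a-\rho'a'.$$

The cross-difference $\Delta(z,z')$ is the sum of the nonnegative terms $c(x,y')-f(x)-g(y')$ and $c(x',y)-f(x')-g(y)$. Consequently,
$$a(z)-a'(z')=\varphi(x)+\psi(y')-f(x)-g(y')\le\Delta(z,z')\wedge2B.\tag{A.3}$$

*Step 3: matching.* Put $\mathcal P_0=\{\Gamma\}$. Within each cell of $\mathcal P_K$, couple as much of $\rho$ and $\rho'$ as possible. Then do the same with the remainders in the cells of $\mathcal P_{K-1},\dots,\mathcal P_0$.

After level $k$, the uncoupled mass in $Q\in\mathcal P_k$ is $|\rho(Q)-\rho'(Q)|$. The sum of these masses bounds the mass coupled at level $k-1$. Integrating (A.3) against the couplings gives $\rho a-\rho'a'\le W_B$, where
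$$W_B=\delta_K\rho(\Gamma)+\sum_{k=1}^K(\delta_{k-1}\wedge2B)\sum_{Q\in\mathcal P_k}|\rho(Q)-\rho'(Q)|+B|\rho(\Gamma)-\rho'(\Gamma)|.$$
This proves (2.3), and (A.2) gives (2.2).

Finally, take $B=C^p$, and let $(\varphi,\psi)$ be optimal for $(M,M')$. Then
$$0\le\mathsf T(M,M')-\mathsf T(\mu,\nu)-(M-\mu)f-(M'-\nu)g\le W_B.$$
By Lemma A.1, the linear term has mean absolute value at most $2\sigma C^p$. This proves (2.1). ∎

## Appendix B. Proofs for Section 3

### B.1 Local norms of a convex function

We use a standard fact about log-concave densities (Lovász and Vempala, 2007; Kim and Samworth, 2016). There is $a=a(d)\in(0,1)$ such that every upper semicontinuous log-concave density $h$ on $\mathbb R^d$ with mean zero and identity covariance satisfies
$$a\,1_{\{|w|\le a\}}\le h(w)\le a^{-1}e^{-a|w|}.\tag{B.1}$$

Given a convex 1-Lipschitz function, replace it by its average with $(1+|x|^2)^{1/2}$, and call the result $u$. This reduces each quantity $\langle\zeta-\zeta',x-x'\rangle$ by at most a factor of two. The Legendre transform $u^*$ now has a domain that lies in the closed unit ball and has nonempty interior. Define
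$$u_\delta(x)=\delta\log\int e^{(\langle x,\zeta\rangle-u^*(\zeta))/\delta}\,d\zeta,\qquad\|v\|_{x,\delta}^2=\delta^{-1}\langle v,\nabla^2u_\delta(x)v\rangle.$$

The normalized integrand is a log-concave density $h_{x,\delta}$. Its mean is $\nabla u_\delta(x)$, its covariance is $\delta\nabla^2u_\delta(x)$, and its set of modes is $\partial u(x)$. In particular, $u_\delta$ is smooth, convex and 1-Lipschitz, and $\delta\|v\|_{x,\delta}$ is the standard deviation of $\langle\zeta,v\rangle$ under $h_{x,\delta}$.

**Lemma B.1.** *There are $c_0\in(0,1)$ and $C_0>1$, depending only on $d$, with the following properties.*

1. *If $\|x'-x\|_{x,\delta}\le c_0$, then $C_0^{-1}\|\cdot\|_{x,\delta}\le\|\cdot\|_{x',\delta}\le C_0\|\cdot\|_{x,\delta}$.*
2. *If $\|x'-x\|_{x,\delta}\le c_0$, then $\langle\zeta-\zeta',x-x'\rangle\le C_0\delta$ for all $\zeta\in\partial u(x)$ and $\zeta'\in\partial u(x')$.*
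3. *If $\delta'\le\delta$, then $\|\cdot\|_{x,\delta}\le C_0\|\cdot\|_{x,\delta'}$.*
4. *If $\|x'-x\|_{x,\delta}\ge r$ and $r\le c_0$, then $u_\delta(x')-u_\delta(x)-\langle\nabla u_\delta(x),x'-x\rangle\ge r^2\delta/(2C_0^2)$.*

*Proof.* Use affine coordinates $w$ in which $h_{x,\delta}$ becomes a density $h$ satisfying (B.1). Put $c_0=a/2$.

(1) In these coordinates, $h_{x',\delta}$ is proportional to $h(w)e^{\langle\xi,w\rangle}$ with $|\xi|=\|x'-x\|_{x,\delta}\le a/2$. The normalizing constant is bounded above and below by (B.1). The tilted density is therefore $\gtrsim1$ on $\{|w|\le a\}$ and $\lesssim e^{-a|w|/2}$ everywhere. Its covariance is thus comparable to the identity.

(2) and (3). Consider the level set
$$S_\delta=\{\zeta:\ u(x)+u^*(\zeta)-\langle x,\zeta\rangle\le\delta\}.$$
In the coordinates $w$, it is $\{h\ge e^{-1}\max h\}$. By (B.1), it lies in a centred ball of radius $\lesssim1$.

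It also contains a ball of radius $\gtrsim1$. Indeed, let $w_0$ be a mode and put $s=(1+2\log(1/a))^{-1}$. For $|w|\le a$, log-concavity gives
$$h((1-s)w_0+sw)\ge a^{2s}\max h\ge e^{-1}\max h.$$
Hence, for all $v$ and all $\zeta\in\partial u(x)$,
$$|\langle\zeta-\nabla u_\delta(x),v\rangle|\lesssim\delta\|v\|_{x,\delta},\qquad\sup_{\zeta_1,\zeta_2\in S_\delta}\langle\zeta_1-\zeta_2,v\rangle\asymp\delta\|v\|_{x,\delta}.\tag{B.2}$$

For (2), take $v=x'-x$ and use the first bound in (B.2) at both $x$ and $x'$. By (1), the remaining term satisfies
$$\langle\nabla u_\delta(x')-\nabla u_\delta(x),v\rangle=\delta\int_0^1\|v\|_{x+sv,\delta}^2\,ds\lesssim\delta.$$
For (3), convexity gives $S_{\delta'}\supset\zeta+(\delta'/\delta)(S_\delta-\zeta)$ for $\zeta\in\partial u(x)$. Now use the second bound in (B.2).

(4) The left side is nondecreasing along rays from $x$. We may therefore assume $\|x'-x\|_{x,\delta}=r$, and apply Taylor's formula together with (1). ∎

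*Proof of Proposition 3.2.* Let $D_\delta$ be the length metric of the norms $\|\cdot\|_{x,\delta}$. Lemma B.1(1) gives
$$\min\{\|x'-x\|_{x,\delta},c_0\}\le C_0D_\delta(x,x').$$
It also gives $D_\delta(x,x')\le C_0\|x'-x\|_{x,\delta}$ whenever this norm is at most $c_0$. By Lemma B.1(3), $D_\delta\le C_0D_{\delta'}$ for $\delta'\le\delta$.

Put $\eta=c_0/(4C_0^2)$. Let $Z_k\subset X$ be a maximal set whose pairwise $D_{\delta_k}$-distances exceed $\eta w_k$. It is finite by compactness.

Assign each $x\in X$ to a $D_{\delta_K}$-nearest point of $Z_K$. Assign each point of $Z_{k+1}$ to a $D_{\delta_k}$-nearest point of $Z_k$. Break ties by a fixed enumeration. Let $\mathcal P_k$ group the points of $X$ by their ancestor in $Z_k$. These partitions are Borel and nested.

The $D_{\delta_k}$-distance from a point to its ancestor in $Z_k$ is at most $C_0\eta\sum_{j\ge k}w_j\le C_0\eta$. Two points of one cell therefore satisfy $\|x'-x\|_{x,\delta_k}\le c_0/2$, and Lemma B.1(2) applies.

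Distinct points $z,z'\in Z_k$ satisfy $\|z'-z\|_{z,\delta_k}\ge\eta w_k/C_0$. By Lemma B.1(4), the tangent planes of $u_{\delta_k}$ at the points of $Z_k$ satisfy Definition 3.1 with margin $bw_k^2\delta_k$, where $b=\eta^2/(2C_0^4)$. ∎

### B.2 The exponent

For $\tau\in[0,1]$, we have $e(\theta,\tau)=0$ if $\theta\le0$, and $e(\theta,\tau)\le e(1/2,\tau)$ if $\theta\ge1/2$. The maximum in (1.2) may thus be taken over all of $\mathbb R^d$. The function $e(\theta,\cdot)$ has slope one on $[\theta,2\theta]$ and is constant on either side.

*Proof of Lemma 3.3.* Let $q=\lfloor d/\alpha\rfloor$ and $r=d-q\alpha$. Define probability weights by $\omega_0=2^{-q}$ and $\omega_j=2^{j-1-q}$ for $1\le j\le q$. We claim that
$$\sum_{j=0}^q\omega_je(\theta,2^{-j})\le2^{-q-1}\qquad\text{for all }\theta\le1/2.$$
For $\theta\le2^{-q-1}$, this follows from $e\le\theta_+$. For $\theta\in[2^{-i-2},2^{-i-1}]$ with $0\le i<q$, the sum equals
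$$\theta\sum_{j\le i}\omega_j+\omega_{i+1}(2^{-i-1}-\theta)=\theta2^{i-q}+2^{i-q}(2^{-i-1}-\theta)=2^{-q-1}.$$

We also have $\sum_j\omega_j2^{-j}=2^{-q}+q2^{-q-1}$. The $\omega$-average of the braces in (1.2) over $\tau=2^{-j}$ is therefore at most
$$\alpha(1-2^{-q}-q2^{-q-1})+d2^{-q-1}=\alpha(1-2^{-q})+r2^{-q-1}.\tag{B.3}$$
This is at most $\alpha(1-2^{-d/\alpha})$, since $2^{-s}\le1-s/2$ on $[0,1]$.

For integer $\alpha$, let $\theta$ have $\alpha$ coordinates equal to each of $2^{-1},\dots,2^{-q}$, and $r$ coordinates equal to $2^{-q-1}$. Then $\sum_le(\theta_l,\cdot)$ has slope at most $\alpha$. The minimum in (1.2) is attained at $\tau=1$ and equals $\sum_l\theta_l$, which is (B.3). This proves both assertions for integer $\alpha$.

For general $\alpha$, the choice $\theta_l=\alpha/(\alpha+d)$ for all $l$ gives the value $\alpha d/(\alpha+d)$. ∎

### B.3 Counting and extremal sets

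*Proof of Proposition 3.4.* Take $x_i,\ell_i$, $i\le N$, as in Definition 3.1. Apply the construction of B.1 to $\max_i\ell_i$. Since $\langle\nabla\ell_i-\nabla\ell_j,x_i-x_j\rangle\ge2\delta$, there are $\zeta_i\in\partial u(x_i)$ with $\langle\zeta_i-\zeta_j,x_i-x_j\rangle\ge\delta$ for $i\ne j$.

Put $\varepsilon=\delta/(2C_0)$. Lemma B.1(2) gives $\|x_i-x_j\|_{x_i,\varepsilon}>c_0$ for $i\ne j$. By Lemma B.1(1), the ellipsoids
$$E_i=\{x:\ \|x-x_i\|_{x_i,\varepsilon}\le c_0/(1+C_0^2)\}$$
are disjoint. Let $a_{i1},\dots,a_{id}$ be the semi-axes of the unit ball of $\|\cdot\|_{x_i,\varepsilon}$. The eigenvalues of $\nabla^2u_\varepsilon(x_i)$ are then $\varepsilon/a_{il}^2$. Write $a_{il}=\varepsilon^{1-\theta_{il}}$.

Fix $\tau\in[0,1]$, and put $\rho=\varepsilon^{1-\tau}$. The map
$$\Phi(x)=x/\rho+\nabla u_\varepsilon(x)$$
is injective, and it sends each ball of radius $2\rho$ into a ball of radius 3.

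The set $E_i\cap B(x_i,\rho)$ has volume $\gtrsim\prod_l(a_{il}\wedge\rho)$. On it, Lemma B.1(1) gives $\det D\Phi\gtrsim\prod_l(1/\rho+\varepsilon/a_{il}^2)$. For any $a=\varepsilon^{1-\theta}$,
$$(a\wedge\rho)\Big(\frac1\rho+\frac\varepsilon{a^2}\Big)\ge\varepsilon^{e(\theta,\tau)}.$$
Indeed, the left side is at least 1 if $a\ge\rho$, and it equals $\varepsilon^{\tau-\theta}+\varepsilon^\theta$ otherwise. Hence $\Phi(E_i\cap B(x_i,\rho))$ has volume $\gtrsim\varepsilon^{\sum_le(\theta_{il},\tau)}$.

These images are disjoint. Those for which $x_i$ lies in a given $\rho$-ball all lie in one ball of radius 3. Summing over a cover of $X$ gives
$$\sum_{i=1}^N\varepsilon^{\sum_le(\theta_{il},\tau)}\lesssim\mathcal N(\varepsilon^{1-\tau},X).\tag{B.4}$$

If $\alpha$ is an integer, let $T=\{1,2^{-1},\dots,2^{-q}\}$. Otherwise, let $T$ be a grid in $[0,1]$ of mesh $1/\log(1/\varepsilon)$. For each $i$ there is $\tau\in T$ with
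$$\varepsilon^{\alpha_*}\lesssim\varepsilon^{\alpha(1-\tau)}\,\varepsilon^{\sum_le(\theta_{il},\tau)}.$$
In the first case this is Lemma 3.3. In the second it follows from (1.2), since the expression in braces is $2d$-Lipschitz in $\tau$. Sum over $i$ and apply (B.4) for each $\tau\in T$. This proves the claim with $R=\{\varepsilon^{1-\tau}:\tau\in T\}$. ∎

*Proof of Proposition 3.5.* Let $\theta$ attain the maximum in (1.2). Put
$$m_l^-=\lfloor L(1-2\theta_l)\rfloor,\qquad m_l^+=\lfloor L(1-\theta_l)\rfloor.$$
Call the binary digit $m$ of coordinate $l$ *available* if $m_l^-<m\le m_l^+$. Let $v_m$ be the number of available digits at position $m$.

Going through $m=1,\dots,L$, select available digits greedily, so that the number selected up to position $m$ is
$$s_m=\min\{s_{m-1}+v_m,\lfloor\alpha m\rfloor\},\qquad s_0=0.$$
For $m=L(1-\tau)$, coordinate $l$ has at least $Le(\theta_l,\tau)-1$ available digits beyond position $m$. Unrolling the recursion gives
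$$s_L=\min_{0\le m\le L}\Big\{\lfloor\alpha m\rfloor+\sum_{m'>m}v_{m'}\Big\}\ge\alpha_*L-d-1.$$

Let $Y\subset[0,1]^d$ consist of the $2^{s_L}$ points whose selected digits are arbitrary and whose other digits vanish. For every $m\ge0$, the set $Y$ is covered by at most $2^{\alpha m}$ cubes of side $2^{-m}$. Hence $Y_L=Y/(2\sqrt d)$ lies in the unit ball and satisfies (Dim$_\alpha$) with $A=1$.

Now consider
$$u(x)=\frac1{2\sqrt d}\sum_{l=1}^d2^{m_l^-}x_l^2.$$
On $Y$ we have $x_l\le2^{-m_l^-}$, so $|\nabla u|\le1$ there. Distinct points of $Y$ differ by at least $2^{-m_l^+}$ in some coordinate $l$. The tangent planes of $u$ at the points of $Y$ therefore have margin at least
$$\min_l\frac{2^{m_l^--2m_l^+}}{2\sqrt d}\ge\frac{2^{-L}}{4\sqrt d}.$$
Scaling proves (1). For (2), repeat the construction with all digits up to position $L$ available. Then $s_L=\lfloor\alpha L\rfloor$. ∎

## Appendix C. Further proofs for Section 4

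*Proof of Theorem 4.1.* Choose maximal subsets of $X$ with pairwise distances exceeding $2^{-k}$, for $k\le K$. Link them as in the proof of Proposition 3.2. This gives nested partitions of $X$ with $\lesssim2^{k\alpha}$ cells of diameter at most $4\cdot2^{-k}$.

Partition $\Gamma$ by its first coordinate. Since $\mathsf d(x,y)\le C$ on $\Gamma$, points of one cell satisfy
$$\Delta(z,z')\le2p(C+4)^{p-1}\mathsf d(x,x')\lesssim2^{-k}.$$
Thus (2.1) gives $\mathcal E_t\lesssim2^{-K}+n^{-1/2}\sum_{k\le K}2^{k(\alpha/2-1)}$. Optimizing over $K$ proves the first bound.

If $\nu=\mu$, take the diagonal plan, for which $\Delta=2\mathsf d(x,x')^p\lesssim2^{-kp}$. With $M'=\mu$ and $\sigma^2=\kappa/n$, the same argument gives
$$\mathbb E\,\mathrm{KR}(M,\mu)\le(\mathbb E\,\mathsf T(M,\mu))^{1/p}\lesssim r_{\alpha/p}(n)^{1/p}\tag{C.1}$$
for every $\sigma$-approximation $M$ of $\mu$.

For general $\nu$, let $\rho'$ be the lift of $M'=\hat\nu_t$ from Appendix A. Put $\tilde M=\rho'_1+(\mu-\pi_1)$. By Lemma A.1, $\tilde M$ is a $\sigma$-approximation of $\mu$.

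The measure $\rho'$ is a sub-coupling of $(\tilde M,\hat\nu_t)$. For $(f,g)\in\mathcal S$, all three terms of (A.1) vanish almost surely. Hence $\mathsf T(\tilde M,\hat\nu_t)=\tilde Mf+\hat\nu_tg$, and Lemma A.1 yields
$$\mathbb E|\mathrm{KR}(\tilde M,\hat\nu_t)-\mathrm{KR}(\mu,\nu)|\le\big(\mathbb E|(\tilde M-\mu)f+(\hat\nu_t-\nu)g|\big)^{1/p}\lesssim n^{-1/(2p)}.$$
Since $\mathrm{KR}$ is a metric [SHSM, Proposition 2.5],
$$|\mathrm{KR}(\hat\mu_t,\hat\nu_t)-\mathrm{KR}(\tilde M,\hat\nu_t)|\le\mathrm{KR}(\hat\mu_t,\mu)+\mathrm{KR}(\mu,\tilde M).$$
Applying (C.1) to both terms completes the proof. ∎

*Proof of Theorem 4.3.* The lower bound follows from Lemma 5.2 and Theorem 5.3(2).

For the upper bound, write $\varrho=\varrho_n(X)\ge n^{-1/2}$ and $w=1/\lceil\log_2n\rceil$. Let $K$ be the largest $k\ge0$ with $bw^22^{-k}>\varrho$, and put $K=0$ if there is none. Then $Kw\le1$ and $2^{-K}\lesssim\varrho/w^2$.

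Use the chain (4.2) with $w_k=w$. Every $\delta\in(\varrho,1]$ satisfies $\delta(\mathsf P(\delta,X)/n)^{1/2}\le\varrho$. Hence $2^{-k}(N_k/n)^{1/2}\lesssim\varrho/w^2$ for $1\le k\le K$, and (2.1) gives $\mathcal E_t\lesssim\varrho/w^3$.

If $\mathsf P(\delta,X)\le A\delta^{-s}$, then (4.2) gives $N_k\lesssim w_k^{-2s}2^{ks}$. Step 3 of Section 4.4 then applies with $s$ in place of both $\alpha_*$ and $\gamma$. ∎

*Proof of Theorem 4.5.* Equip $\mathcal F$ with the uniform seminorm on the two supports. It is compact by the Arzelà–Ascoli theorem. Finite nets, Lemma A.1 and the constancy of the expected masses show that $\sup_{\mathcal F}|L_t|\to0$ in probability.

Enumerate $\mathcal S_0=\{s_1,s_2,\dots\}$, and put
$$V_t=n^{1/2}\big(\mathsf T(\hat\mu_t,\hat\nu_t)-\mathsf T(\mu,\nu)\big),\qquad V_{t,m}=n^{1/2}\max_{i\le m}L_t(s_i).$$
By duality, $V_{t,m}\le V_t$.

Fix $\varepsilon\in(0,C^p/2]$, and take $m$ so large that $s_1,\dots,s_m$ form an $\varepsilon$-net of $\mathcal S$. By compactness, every pair in $\mathcal F$ that is sufficiently close to optimal in value for $(\mu,\nu)$ lies within $\varepsilon$ of $\mathcal S$. So, with probability tending to one, a maximizer for $(\hat\mu_t,\hat\nu_t)$ lies within $2\varepsilon$ of some $s_i$ with $i\le m$. On this event, (2.3) gives
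$$0\le V_t-V_{t,m}\le n^{1/2}W_{2\varepsilon}.$$
Choose $K=K(t)$ with $n^{1/2}\delta_K\le\varepsilon$. By (2.2),
$$\mathbb E\,n^{1/2}W_{2\varepsilon}\lesssim\varepsilon+\sum_{k\ge1}(\delta_{k-1}\wedge4\varepsilon)N_k^{1/2}.$$
This tends to zero with $\varepsilon$, by (Sum) and dominated convergence. Thus $\lim_m\limsup_t\mathbb P(|V_t-V_{t,m}|>\eta)=0$ for every $\eta>0$.

For fixed $m$, the variable $V_{t,m}$ converges in law to $\max_{i\le m}G(s_i)$. These maxima increase to $\sup_{\mathcal S_0}G$. The supremum is almost surely finite, because $V_{t,m}\le V_t$ and $V_t$ is tight by (2.1). The claim follows from Billingsley (1999, Theorem 3.2). ∎

## Appendix D. Proofs for Section 5

*Proof of Lemma 5.2.* Take $x_i,\ell_i$ as in Definition 3.1. Subtract a common constant so that $u=\max_i\ell_i$ vanishes at the origin. Then $|\ell_i(x_i)|\le1$.

Since $p>1$, we can choose $y_i$ with $\nabla_xc(x_i,y_i)=-\eta\nabla\ell_i$. It satisfies $|x_i-y_i|\le(\eta/p)^{1/(p-1)}$. Put $f_i=-\eta\ell_i(x_i)$ and $g_i=c(x_i,y_i)-f_i$. For small $\eta$, the numbers $f_i$, $g_i$ and $\eta\delta$ are at most $C^p/4$.

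For $j\ne i$, convexity of $c(\cdot,y_i)$ gives
$$c(x_j,y_i)\ge c(x_i,y_i)-\eta\ell_i(x_j)+\eta\ell_i(x_i)=g_i-\eta\ell_i(x_j)\ge g_i+f_j+\eta\delta.\qquad∎$$

*Proof of Theorem 5.3.* Let $M$ have weights $a_i$ at the $x_i$, and let $M'$ have weights $a_i'$ at the $y_i$. The potentials $f_i+\delta1_{\{a_i>a_i'\}}$ and $g_i-\delta1_{\{a_i>a_i'\}}$ are feasible on these points and are at most $C^p/2$. By (A.1),
$$\mathsf T(M,M')\ge\sum_i(a_if_i+a_i'g_i)+\delta\sum_i(a_i-a_i')_+.\tag{D.1}$$
If $a=a'$, the diagonal plan shows that equality holds.

(1) By (D.1), the bias is at least $\delta(N/n)\mathbb ES_+$, where $S$ is the difference of two independent $\mathrm{Bin}(n,1/N)$ variables. This variable is symmetric. Its variance is $v\ge n/N$, and $\mathbb ES^4\le v+3v^2$. Hölder's inequality gives
$$2\mathbb ES_+=\mathbb E|S|\ge\frac{v^{3/2}}{(v+3v^2)^{1/2}}\gtrsim\min\{n/N,(n/N)^{1/2}\}.$$
This proves the bound for $\mathsf T$. It also holds for $W_p^p$, because $W_p^p\ge\mathsf T$ for equal masses, with equality at $(\mu,\nu)$.

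(2) Let $\mu$ and $\nu$ put mass $1/(2N)$ on each $x_i$ and on each $y_i$, respectively. For independent uniform signs $\omega=(\omega_i)$, let $\mu_\omega$ put mass $(1+\vartheta\omega_i)/(2N)$ on $x_i$. By (D.1),
$$\mathbb E\,\mathsf T(\mu_\omega,\nu)-\mathsf T(\mu,\nu)\ge\delta\vartheta/4.\tag{D.2}$$

Let $\mathrm H$ be a Poisson process with spatial intensity $\nu$, independent of everything else. For each $\omega$, let $\Xi_\omega$ be a Poisson process with spatial intensity $\mu_\omega$. Then $(\Xi_\omega,\mathrm H)\in\mathfrak P(X)$.

Next, define a stationary Cox process $\Xi$. Cut the time axis into blocks of length $2t$ with a uniform random offset. On each block, run $\Xi_\omega$ with an independent draw of $\omega$. The spatial intensity of $\Xi$ is $\mu$.

Every partition satisfies $\sum_i\operatorname{Var}\mu_\omega(A_i)=\vartheta^2/(4N)\le1/(4n)$. Conditioning on the offset, we obtain for $s\ge1$
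$$\sum_i\operatorname{Var}\Xi(A_i\times(0,s])\le\frac s2+\frac{s\min\{s,2t\}}{4n}\le\frac s2+\frac{s^{1+\beta}(2t)^{1-\beta}}{4t^{1-\beta}}\le s^{1+\beta}.$$
Hence $(\Xi,\mathrm H)\in\mathfrak P(X)$.

With probability $1/2$, the window $(0,t]$ lies in one block. Given this event, the data have the same law as under $(\Xi_\omega,\mathrm H)$ with random $\omega$. Denote expectation under the latter mixture by $\bar{\mathbb E}$. An estimator $\hat T$ with maximal risk $\mathcal R$ therefore satisfies
$$\bar{\mathbb E}|\hat T-\mathsf T(\mu,\nu)|\le2\mathcal R,\qquad\bar{\mathbb E}|\hat T-\mathsf T(\mu_\omega,\nu)|\le\mathcal R.$$
The triangle inequality and (D.2) give $3\mathcal R\ge\delta\vartheta/4$. ∎

*Proof of Theorem 5.4.* Let $T_j=\lceil2^{jd/(1-\beta)}\rceil$, and let $U_j$ be independent and uniform on $\{0,\dots,T_j-1\}$. We define
$$X_i=\sum_{j\ge1}2^{-j}B_{i,j},\qquad B_{i,j}\in\{0,1\}^d,$$
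digit by digit. The first coordinate of $B_{i,j}$ is
$$\xi_j\big(\lfloor(i+U_j)/T_j\rfloor,B_{i,1},\dots,B_{i,j-1}\big),$$
where $\xi_j$ is a table of independent fair bits. The other coordinates are further independent fair bits. All these sources of randomness are independent. The sequence is stationary, and each $X_i$ is uniform.

*The variance condition.* Fix a lag $h\ge1$, and let $j_0=\min\{j:T_j>h\}$. At levels $j<j_0$, the times $i$ and $i+h$ lie in different blocks. The first $j_0-1$ digits of $X_i$ and $X_{i+h}$ are therefore independent. If these digits differ somewhere, all later table entries used by the two points differ as well.

Thus the law of $(X_i,X_{i+h})$ agrees with $\mu\otimes\mu$ outside the event that the first $j_0-1$ digits coincide. This event has probability $2^{-d(j_0-1)}\le2^dh^{\beta-1}$. For every partition $(A_l)$, it follows that
$$\sum_l\operatorname{Cov}\big(1_{A_l}(X_i),1_{A_l}(X_{i+h})\big)\le2^dh^{\beta-1}.$$
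Summing over lags gives $\sum_l\operatorname{Var}\Xi(A_l\times(0,t])\lesssim t^{1+\beta}$.

*The lower bound.* Let $j$ be the least index with $T_j\ge2t$. Then $2^{-j}\gtrsim t^{-(1-\beta)/d}$. With probability at least $1/2$, the times $1,\dots,t$ lie in one block of level $j$.

On this event, the sample misses the interior of one half of every dyadic cube of side $2^{-(j-1)}$. Shrink each empty half about its centre by a factor of two. The resulting boxes have total measure $2^{-d-1}$ and lie at distance at least $2^{-j-2}$ from the sample.

In (A.1), take $\varphi=0$ on the sample and $\psi(y)=\min\{\min_{i\le t}|y-X_i|^p,C^p/2\}$. This gives
$$\mathsf T(\hat\mu_t,\mu)\ge2^{-d-1}\min\{2^{-(j+2)p},C^p/2\}.$$
Taking $p$-th roots and then expectations proves the claim. ∎

## References

Arya, S., da Fonseca, G. D. and Mount, D. M. (2017). On the combinatorial complexity of approximating polytopes. *Discrete Comput. Geom.* 58.

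Billingsley, P. (1999). *Convergence of Probability Measures*, 2nd ed. Wiley.

Bobkov, S. G. and Ledoux, M. (2021). A simple Fourier analytic proof of the AKT optimal matching theorem. *Ann. Appl. Probab.* 31.

Bronshtein, E. M. (1976). ε-entropy of convex sets and functions. *Siberian Math. J.* 17.

Bubeck, S. and Eldan, R. (2019). The entropic barrier: exponential families, log-concave geometry, and self-concordance. *Math. Oper. Res.* 44.

Carlier, G., Pegon, P. and Tamanini, L. (2023). Convergence rate of general entropic optimal transport costs. *Calc. Var. Partial Differential Equations* 62.

Chizat, L., Roussillon, P., Léger, F., Vialard, F.-X. and Peyré, G. (2020). Faster Wasserstein distance estimation with the Sinkhorn divergence. *NeurIPS* 33.

Deb, N. and Mukherjee, D. (2024). Trade-off between dependence and complexity for nonparametric learning: an empirical process approach. Preprint.

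Dereich, S., Scheutzow, M. and Schottstedt, R. (2013). Constructive quantization: approximation by empirical measures. *Ann. Inst. H. Poincaré Probab. Statist.* 49.

Eckstein, S. and Nutz, M. (2024). Convergence rates for regularized optimal transport via quantization. *Math. Oper. Res.* 49.

Fournier, N. and Guillin, A. (2015). On the rate of convergence in Wasserstein distance of the empirical measure. *Probab. Theory Related Fields* 162.

Heinemann, F., Klatt, M. and Munk, A. (2023). Kantorovich–Rubinstein distance and barycenter for finitely supported measures: foundations and algorithms. *Appl. Math. Optim.* 87.

Hundrieser, S., Klatt, M., Munk, A. and Staudt, T. (2024). A unifying approach to distributional limits for empirical optimal transport. *Bernoulli* 30.

Hundrieser, S., Staudt, T. and Munk, A. (2024). Empirical optimal transport between different measures adapts to lower complexity. *Ann. Inst. H. Poincaré Probab. Statist.* 60.

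Kato, K. and Wang, B. (2026). Minimax rates for estimating optimal transport distances with vanishing separation. arXiv:2611.37713.

Kim, A. K. H. and Samworth, R. J. (2016). Global rates of convergence in log-concave density estimation. *Ann. Statist.* 44.

Klartag, B. (2006). On convex perturbations with a bounded isotropic constant. *Geom. Funct. Anal.* 16.

Lovász, L. and Vempala, S. (2007). The geometry of logconcave functions and sampling algorithms. *Random Structures Algorithms* 30.

Manole, T. and Niles-Weed, J. (2024). Sharp convergence rates for empirical optimal transport with smooth costs. *Ann. Appl. Probab.* 34.

McCann, R. J., Pass, B. and Warren, M. (2012). Rectifiability of optimal transportation plans. *Canad. J. Math.* 64.

Niles-Weed, J. and Rigollet, P. (2022). Estimation of Wasserstein distances in the spiked transport model. *Bernoulli* 28.

Staudt, T. and Hundrieser, S. (2025). Convergence of empirical optimal transport in unbounded settings. *Bernoulli* 31.

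[SHSM] Struleva, M., Hundrieser, S., Schuhmacher, D. and Munk, A. (2026). Sharp convergence rates of empirical unbalanced optimal transport for spatio-temporal point processes. *Stochastic Process. Appl.* 198, 104938. Numbering follows arXiv:2509.04225.

Villani, C. (2009). *Optimal Transport: Old and New*. Springer.

Weed, J. and Bach, F. (2019). Sharp asymptotic and finite-sample rates of convergence of empirical measures in Wasserstein distance. *Bernoulli* 25.
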